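# A short proof of the validity of subsampling for empirical copula processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojadinovic and Stemikovskaya proved that subsampling is valid for the empirical copula process and its checkerboard and beta versions, for independent and for strongly mixing data. We derive their theorem, at full strength, directly from the weak convergence of the ordinary empirical process. One characteristic function computation covers both sampling schemes, and one exact identity covers all the estimators. Together with a known oscillation bound for the ordinary empirical process, the same identity also gives their two weighted theorems, under a weaker smoothness assumption.

## 1. The theorem and its history

### Setting

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence in $\mathbb R^d$, $d\ge2$, with continuous margins $F_1,\dots,F_d$, copula $C$ and strong mixing coefficients $\alpha_r$. Let $F_n$ be the empirical distribution function (d.f.) of $X_1,\dots,X_n$. Its margins are $F_{nj}$, their generalized inverses are $F_{nj}^-$, and the ranks are $R_{ij}=nF_{nj}(X_{ij})$. We write $D_n$ for any one of the estimators

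$$
C_n(u)=F_n\big(F_{n1}^-(u_1),\dots,F_{nd}^-(u_d)\big),\qquad
\tilde C_n(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\mathbf 1\{R_{ij}\le nu_j\},
$$

$$
C_n^\#(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\min\{(nu_j-R_{ij}+1)_+,1\},\qquad
C_n^\beta(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d P\{\mathrm{Bin}(n,u_j)\ge R_{ij}\}.
$$

The last two are the empirical checkerboard and beta copulas. For these two only, we assume that almost surely no coordinate has ties. This is automatic for independent data.

Throughout we assume the condition of Segers [14]:

**(C1)** For each $j$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $\{u\in[0,1]^d:0<u_j<1\}$.

Put $\dot C_j=0$ elsewhere. Since $C$ is a copula, $0\le\dot C_j\le1$. For a bounded function $f$ on $[0,1]^d$, let $f_j(t)=f(1,\dots,1,t,1,\dots,1)$, with $t$ in place $j$, and

$$
Lf(u)=f(u)-\sum_{j=1}^d\dot C_j(u)f_j(u_j).
$$

The operator $L$ is linear and bounded for the supremum norm $\|\cdot\|$. It acts componentwise on triples of functions. For vectors, $|\cdot|$ is the maximum norm.

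Let $b=b_n\to\infty$, with $b<n$, and put $p=b/n$. Draw $S_1,S_2\subset\{1,\dots,n\}$, independently of each other and of the data, in one of two settings.

1. **Independent data.** The $X_i$ are i.i.d., each $S_k$ is uniform among the subsets of size $b$, and $p\to p_0\in[0,1)$.
2. **Mixing data.** $\alpha_r=O(r^{-a})$ for some $a>1$, each $S_k$ is uniform among the blocks of $b$ consecutive indices, and $p\to p_0=0$.

Let $D_S$ be the estimator computed from $(X_i)_{i\in S}$. The copula process and its two subsample replicates form the triple

$$
\mathbb T_n=\Big(\sqrt n\,(D_n-C),\ \sqrt{\tfrac b{1-p}}\,(D_{S_1}-D_n),\ \sqrt{\tfrac b{1-p}}\,(D_{S_2}-D_n)\Big).
$$

Let $G_n$ be the empirical d.f. of the vectors $U_i=(F_j(X_{ij}))_{j\le d}$, $i\le n$. Like the original proof, ours starts from the ordinary empirical central limit theorem.

**(A)** In both settings, $\mathbb G_n=\sqrt n(G_n-C)$ converges weakly in $\ell^\infty([0,1]^d)$ to a centered Gaussian process $\mathbb G$ with continuous paths.

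This is Donsker's theorem in setting 1 and Rio's theorem [13, Theorem 7.3] in setting 2; see also [3].

**Theorem 1** ([8, Theorem 1]). *Assume (C1). In both settings and for each estimator,*

$$
\mathbb T_n\rightsquigarrow\mathbb T:=(L\mathbb G^0,L\mathbb G^1,L\mathbb G^2)\quad\text{in }\ell^\infty([0,1]^d)^3,
$$

*where $\mathbb G^0,\mathbb G^1,\mathbb G^2$ are independent copies of $\mathbb G$.*

This contains all nine assertions of [8, Theorem 1]. The fifth estimator $\hat C_n$ in that paper is $\tilde C_n$ in the absence of ties. In setting 2, the factor $(1-p)^{-1/2}$ tends to one and may be dropped.

### The previous proof

The proof of Kojadinovic and Stemikovskaya [8] is the only one I know. Later papers treat other resampling schemes [7] or apply the method to Bernstein copulas [10]. In addition to (A), the proof in [8] uses:

- the exchangeable bootstrap central limit theorem of Præstgaard and Wellner [12], in setting 1;
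- the function-space subsampling theorem of Politis, Romano and Wolf [11], applied in Skorohod space, in setting 2;
- the equivalences between conditional and joint weak convergence of Bücher and Kojadinovic [4];
- the Hadamard differentiability of the copula map, due to Bücher and Volgushev [5];
- separate comparisons between the estimators, including the beta copula theorem of Segers, Sibuya and Tsukahara [16].

The weighted versions [8, Theorems 2 and 3] also use the weighted limit theorems of Berghaus, Bücher and Volgushev [1] and of Berghaus and Segers [2].

### What is new

Our proof of Theorem 1, in Sections 2 and 3, uses none of these results. It rests on two observations.

- Given $S_1$ and $S_2$, the ordinary empirical process and its replicates are weighted sums. The weight vectors are nearly orthonormal, and they are constant on at most five intervals (after relabelling, in setting 1).
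- Each estimator is an average of values of the empirical d.f. This gives a single identity from which the linearization can be read off.

Besides (A), we need three textbook facts. Weak convergence is understood in the sense of [18].

**(T1)** Processes on the cube converge weakly to a process with continuous paths if and only if their finite-dimensional laws converge and they are asymptotically uniformly equicontinuous in probability. The same holds for triples [18, Section 1.5].

**(T2)** Suppose that $Z_n\rightsquigarrow Z$, where $Z$ takes values in a separable set $E_0$, and that $\Psi$ is continuous. Suppose that $\Psi_n(z_n)\to\Psi(z)$ along every subsequence on which possible values $z_n$ of $Z_n$ converge to some $z\in E_0$. Then $\Psi_n(Z_n)\rightsquigarrow\Psi(Z)$. This is the extended continuous mapping theorem [17, Theorem 18.11].

**(T3)** If $Y$ and $Y'$ are complex random variables of modulus at most one, determined by $(X_i)_{i\le k}$ and $(X_i)_{i\ge k+r}$ respectively, then $|E(YY')-EY\,EY'|\le16\alpha_r$ [6].

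Section 4 proves the weighted theorems. It is not needed for Theorem 1.

Several devices are borrowed. Deleting gaps between blocks is Bernstein's method. Treating a subsample mean as a randomly weighted sum is classical; see [12]. That a subsample has the law of a sample of size $b$ is also used in [8]. The binomial mixture and the integration along a segment come from [16], the variance condition in (2) from [9], and the separate treatment of boundary coordinates from [14]. The direct use of (T2) for copula estimators appears in [15].

### Two preliminary remarks

The estimators depend only on the order relations within each coordinate. Since $X_{ij}=F_j^-(U_{ij})$ almost surely, these relations are the same for the $X_i$ and the $U_i$. We therefore assume $X_i=U_i\in(0,1)^d$.

Let $G_S$ be the empirical d.f. of $(U_i)_{i\in S}$, and define $\mathbb H_n=(\mathbb H_n^0,\mathbb H_n^1,\mathbb H_n^2)$ like $\mathbb T_n$, with $G$ in place of $D$. Then

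$$
\sqrt{\tfrac b{1-p}}\,(G_S-G_n)=\frac{\sqrt b\,(G_S-C)-\sqrt p\,\sqrt n\,(G_n-C)}{\sqrt{1-p}},\tag{1}
$$

and the same identity holds for $D$.

## 2. The ordinary empirical process

Fix finitely many points of the cube. Let $\xi_i$ be the vector of the values of $\mathbf 1\{U_i\le u\}-C(u)$ at these points, and let $\Sigma$ be the covariance matrix of $\mathbb G$ there. By (A), $\ell^{-1/2}\sum_{i\le\ell}\xi_i\rightsquigarrow N(0,\Sigma)$ as $\ell\to\infty$.

**Lemma 2.** *Let $w_1,\dots,w_n$ be deterministic vectors, depending on $n$, that are constant on each of at most five intervals partitioning $\{1,\dots,n\}$. If $\max_i|w_i|\to0$ and $\sum_i|w_i|^2=O(1)$, then*

$$
E\exp\Big(\mathrm i\sum_iw_i^\top\xi_i\Big)=\exp\Big(-\frac12\sum_iw_i^\top\Sigma w_i\Big)+o(1).
$$

*Proof.* First consider the sum $Z$ over one interval, of length $\ell$ and with weight $w$. Passing to subsequences, we may assume that $\sqrt\ell\,w\to t$. If $t\ne0$, then $\ell\to\infty$, and stationarity gives $Z\rightsquigarrow N(0,t^\top\Sigma t)$. If $t=0$, then $Z\to0$ in probability, because the normalized sums are tight. In both cases

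$$
Ee^{\mathrm iZ}=e^{-\ell w^\top\Sigma w/2}+o(1).
$$

Now let $Z_1,Z_2,\dots$ be the sums over the intervals. Fix $r$ and delete the first $r$ terms of each sum, or all its terms if there are fewer. This changes each sum by at most a deterministic $o(1)$. Applying (T3) at most four times to the shortened sums gives

$$
\Big|E\prod_ke^{\mathrm iZ_k}-\prod_kEe^{\mathrm iZ_k}\Big|\le64\alpha_r+o(1).
$$

Let $n\to\infty$ and then $r\to\infty$. ∎

**Proposition 3.** $\mathbb H_n\rightsquigarrow(\mathbb G^0,\mathbb G^1,\mathbb G^2)$.

*Proof.* In both settings, $\sqrt b(G_{S_k}-C)$ has the law of $\mathbb G_b$. So (A) and (1) give asymptotic equicontinuity. By (T1), it remains to find the finite-dimensional limits.

At the chosen points, $\mathbb H_n^k=\sum_ia_{ki}\xi_i$, where

$$
a_{0i}=\frac1{\sqrt n},\qquad a_{ki}=\frac{\mathbf 1\{i\in S_k\}-p}{\sqrt{b(1-p)}}\quad(k=1,2).
$$

These weights tend to zero uniformly. The vectors $a_0,a_1,a_2\in\mathbb R^n$ have Euclidean length one, $a_0$ is orthogonal to the other two, and

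$$
\rho:=\langle a_1,a_2\rangle=\frac{\#(S_1\cap S_2)-pb}{b(1-p)}.
$$

We have $\rho\to0$ in probability. In setting 1, the overlap is hypergeometric with mean $pb$ and variance at most $b$. In setting 2, the blocks are disjoint with probability at least $1-2b/(n-b+1)$, and then $\rho=-p/(1-p)$.

Fix vectors $t_0,t_1,t_2$, condition on $(S_1,S_2)$, and put $w_i=\sum_ka_{ki}t_k$. In setting 2, the endpoints of the blocks cut $\{1,\dots,n\}$ into at most five intervals on which $w_i$ is constant. In setting 1, the data are exchangeable, so we may relabel them to make the four cells of the Venn diagram of $S_1,S_2$ into intervals. In both settings Lemma 2 gives

$$
E\Big[\exp\Big(\mathrm i\sum_{k=0}^2t_k^\top\mathbb H_n^k\Big)\,\Big|\,S_1,S_2\Big]
=\exp\Big(-\frac12\sum_{k=0}^2t_k^\top\Sigma t_k-\rho\,t_1^\top\Sigma t_2\Big)+o(1).
$$

The error is uniform in $(S_1,S_2)$, since the lemma applies to the worst pair for each $n$. Take expectations, using $|\rho|\le1$ and $\rho\to0$. The limit is the characteristic function of three independent $N(0,\Sigma)$ vectors. ∎

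## 3. One identity for all the estimators

Fix a deterministic sample of $n$ points in $(0,1)^d$, with empirical d.f. $G$ and estimator $D$. Put

$$
h=\sqrt n\,(G-C),\qquad m(t)=\min(t,1-t),
$$

and let $\Delta$ be the largest jump of the margins $h_1,\dots,h_d$.

For each $u\in[0,1]^d$ there is an auxiliary random point $V$, with expectation denoted by $\mathbf E$, such that the variables $Y_j=\sqrt n\,\{G_j(V_j)-u_j\}$ satisfy

$$
D(u)=\mathbf E\,G(V),\qquad|\mathbf EY_j|\le\Delta,\qquad\mathbf{Var}\,Y_j\le m(u_j).\tag{2}
$$

To construct it, choose $V_j$ among $0$ and the $j$th coordinates of the sample, as follows.

- For $C_n$, take the smallest value with $G_j(V_j)\ge u_j$. For $\tilde C_n$, take the largest value with $G_j(V_j)\le u_j$. In both cases $V$ is deterministic and $|Y_j|\le\Delta$, with or without ties.
- For $C_n^\beta$ and $C_n^\#$, take the value with $G_j(V_j)=K_j/n$, where $K_1,\dots,K_d$ are independent. For $C_n^\beta$, let $K_j\sim\mathrm{Bin}(n,u_j)$. For $C_n^\#$, let $K_j=\lfloor nu_j\rfloor+\mathrm{Bernoulli}(\theta_j)$, where $\theta_j$ is the fractional part of $nu_j$. In each case the factors in the definition of the estimator are $P(K_j\ge R_{ij})$, so $D(u)=\mathbf EG(V)$. The mean of $K_j$ is $nu_j$. Its variance is $nu_j(1-u_j)$ or $\theta_j(1-\theta_j)$, and both are at most $n\,m(u_j)$.

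By the definitions of $h$ and $Y_j$,

$$
\sqrt n\,(V_j-u_j)=Y_j-h_j(V_j).\tag{3}
$$

Put $A_j=\int_0^1\dot C_j\big(u+s(V-u)\big)\,ds\in[0,1]$. On the open segment from $u$ to $V$, every coordinate that moves lies in $(0,1)$. So (C1) gives $C(V)-C(u)=\sum_jA_j(V_j-u_j)$. Writing $G=C+h/\sqrt n$ in (2), we obtain the exact identity

$$
\sqrt n\,(D-C)(u)=\mathbf E\,h(V)+\sum_{j=1}^d\mathbf E\big[A_j\{Y_j-h_j(V_j)\}\big].\tag{4}
$$

**Lemma 4.** *Consider a sequence of deterministic samples whose sizes tend to infinity. If $h$ converges uniformly to a continuous function $f$, then $\sqrt n(D-C)\to Lf$ uniformly.*

*Proof.* The limit inherits $f_j(0)=f_j(1)=0$ from $h$. Since $\dot C_j$ is bounded, (C1) then shows that $Lf$ is continuous. By compactness, it suffices to show that (4) tends to $Lf(x)$ whenever $u=u_n\to x$ along a subsequence.

We have $\Delta\le2\|h-f\|\to0$. Hence (2) gives $\mathbf EY_j\to0$ and $\limsup\mathbf EY_j^2\le m(x_j)$. By (3), $V\to x$ in probability. By bounded convergence, $h(V)\to f(x)$ and $h_j(V_j)\to f_j(x_j)$ in $L^2$.

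If $0<x_j<1$, then $A_j\to\dot C_j(x)$ in $L^2$ by (C1). By Cauchy–Schwarz we may replace $A_j$ by this constant, so the $j$th summand of (4) tends to $-\dot C_j(x)f_j(x_j)$.

If $x_j\in\{0,1\}$, then $Y_j$ and $h_j(V_j)$ both tend to zero in $L^2$. The summand tends to zero, which again equals $-\dot C_j(x)f_j(x_j)$. ∎

**Proof of Theorem 1.** An empirical d.f. and the sample size determine the sample up to order, and hence determine the estimator. So $\mathbb T_n=\Psi_n(\mathbb H_n)$ for a deterministic map $\Psi_n$.

Suppose that possible values of $\mathbb H_n$ converge along a subsequence to a triple $(f^0,f^1,f^2)$ of continuous functions. By (1), for $k=1,2$,

$$
\sqrt b\,(G_{S_k}-C)\to\sqrt{1-p_0}\,f^k+\sqrt{p_0}\,f^0.
$$

Apply Lemma 4 to the sample and to both subsamples, and use (1) for $D$. The first component of $\Psi_n$ tends to $Lf^0$, and the other two tend to

$$
\frac{L\big(\sqrt{1-p_0}\,f^k+\sqrt{p_0}\,f^0\big)-\sqrt{p_0}\,Lf^0}{\sqrt{1-p_0}}=Lf^k.
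$$

Proposition 3 and (T2) now give $\mathbb T_n\rightsquigarrow\mathbb T$. ∎

Applying (T2) to $L$ and to $\Psi_n-L$ also gives

$$
L\mathbb H_n\rightsquigarrow\mathbb T,\qquad\|\mathbb T_n-L\mathbb H_n\|=o_P(1).\tag{5}
$$

The mixing rate entered only through (A). So in setting 2 the theorem holds for every strongly mixing sequence that satisfies (A).

## 4. The weighted theorems

Let

$$
g(u)=\min_j\min\Big\{u_j,\ \max_{k\ne j}(1-u_k)\Big\},
$$

and adopt the convention $0/0=0$. We use the following condition.

**(C2)** There is a constant $\kappa$ such that, for $j\ne k$, the derivative $\partial\dot C_j/\partial u_k$ exists and is at most $\kappa/m(u_j)$ in absolute value at every $u\in[0,1]^d$ with $0<u_j,u_k<1$.

This follows from the second-order condition of [1, 2, 8]. Unlike that condition, it does not involve the pure derivatives $\partial^2C/\partial u_j^2$. The next result therefore contains [8, Theorems 2 and 3].

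**Theorem 5.** *In either setting, assume (C1), (C2) and $\alpha_r=O(\lambda^r)$ for some $\lambda\in(0,1)$. Let $0\le\omega<1/2$ and $c>0$.*

*(a) $L\mathbb H_n/g^\omega\rightsquigarrow\mathbb T/g^\omega$ in $\ell^\infty([0,1]^d)^3$.*

*(b) For each estimator, $(\mathbb T_n-L\mathbb H_n)/g^\omega\to0$ in probability, uniformly on $\{g\ge c/n\}$ for the first component and on $\{g\ge c/b\}$ for the other two.*

*(c) For $C_n^\#$ and $C_n^\beta$, $\mathbb T_n/g^\omega\rightsquigarrow\mathbb T/g^\omega$ in $\ell^\infty([0,1]^d)^3$.*

Given Theorem 1, no weighted expansion is needed. It is enough to bound the processes by $O_P(1)\,g^\nu$ for some $\nu>\omega$. For this we cite one more fact about the ordinary empirical process [1, Condition 4.1 and Proposition 4.4].

**(B)** If $\alpha_r=O(\lambda^r)$ with $\lambda\in(0,1)$, then for every $\mu\in(0,1/2)$ and every $\delta_n\to0$,

$$
\sup_{|u-v|\le\delta_n}\frac{|\mathbb G_n(u)-\mathbb G_n(v)|}{\max(|u-v|,1/n)^\mu}=o_P(1).
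$$

Call $\pi:[0,1]^d\to[0,1]^d$ a *face map* if it either sets one coordinate to $0$, or sets all coordinates but one to $1$. Then $g(u)=\min_\pi|u-\pi u|$. The next lemma is deterministic and uses the notation of Section 3.

**Lemma 6.** *Let $0<\mu<1/2$ and $\nu=\mu/(2-2\mu)$, so that $\nu<\mu$. Assume (C1) and (C2). Suppose that, for all $v$ and all face maps $\pi$,*

$$
\Delta\le Mn^{-\mu},\qquad|h(v)-h(\pi v)|\le M|v-\pi v|^\mu.\tag{6}
$$

*Then $|Lh|\lesssim g^\nu$ everywhere, and $\sqrt n\,|D-C|\lesssim g^\nu$ on $\{g\ge c/n\}$. For $C_n^\#$ and $C_n^\beta$, the second bound holds everywhere. The implied constants depend only on $d,\kappa,\mu,M,c$.*

*Proof.* Taking $v=(1,\dots,t,\dots,1)$ in (6) gives $|h_j(t)|\le M\,m(t)^\mu$. Fix $u$, put $\gamma=g(u)$, and choose $\pi$ with $|u-\pi u|=\gamma$. There is a vector $e$, equal to zero or to a coordinate unit vector, such that for all $v$

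$$
C(\pi v)=\sum_je_jv_j,\qquad h(\pi v)=\sum_je_jh_j(v_j).
$$

The functions $r_j=\dot C_j-e_j$ satisfy

$$
|r_j(v)|\le1,\qquad|r_j(v)|\,m(v_j)^\mu\lesssim|v-\pi v|^\mu.\tag{7}
$$

The second bound is immediate if $m(v_j)\le|v-\pi v|$. Otherwise $0<v_j<1$ and $\pi$ does not overwrite coordinate $j$, so $e_j=\dot C_j(\pi v)$. Then (C2) gives $|r_j(v)|\le d\kappa|v-\pi v|/m(v_j)$, which implies (7) because the ratio $|v-\pi v|/m(v_j)$ is less than one.

Since $Lh(u)=h(u)-h(\pi u)-\sum_jr_j(u)h_j(u_j)$, we get $|Lh(u)|\lesssim\gamma^\mu\le\gamma^\nu$.

Now let $\gamma\ge c/n$, so that $\Delta\lesssim\gamma^\mu$. With $B_j=A_j-e_j$, identity (4) reads

$$
\sqrt n\,(D-C)(u)=\mathbf E\big[h(V)-h(\pi V)\big]+\sum_j\mathbf E\big[e_jY_j+B_jY_j-B_jh_j(V_j)\big].\tag{8}
$$

Put $\Gamma=\max(\gamma,|V-\pi V|)$ and $\bar\gamma=\mathbf E\,\Gamma\ge\gamma$. At $v=(1-s)u+sV$, convexity gives $|v-\pi v|\le\Gamma$, and concavity gives $m(v_j)\ge(1-s)m(u_j)+s\,m(V_j)$. Integrate (7) over $s$ and use $\int_0^1s^{-\mu}ds\le2$ to obtain

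$$
|B_j|\le1,\qquad|B_j|\,\{m(u_j)^\mu+m(V_j)^\mu\}\lesssim\Gamma^\mu.
$$

In particular $|B_jh_j(V_j)|\lesssim\Gamma^\mu$. By (2), Cauchy–Schwarz and Jensen,

$$
(\mathbf E|B_jY_j|)^2\le\{\Delta^2+m(u_j)^{2\mu}\}\,\mathbf EB_j^2\lesssim\Delta^2+\mathbf E\,\Gamma^{2\mu}\lesssim\bar\gamma^{2\mu}.
$$

Also $|h(V)-h(\pi V)|\le M\Gamma^\mu$ and $|\mathbf EY_j|\le\Delta$. So (8) gives $\sqrt n\,|D-C|(u)\lesssim\bar\gamma^\mu$.

It remains to bound $\bar\gamma$. If $\pi$ overwrites coordinate $j$, then $m(u_j)\le\gamma$ and $m(V_j)\le\Gamma$. So (2) and (3) give $\mathbf E|V_j-u_j|\lesssim n^{-1/2}\bar\gamma^\mu$. Summing over these coordinates,

$$
\bar\gamma\lesssim\gamma+n^{-1/2}\bar\gamma^\mu\lesssim\gamma^{1/2}\bar\gamma^\mu.
$$

Hence $\bar\gamma^\mu\lesssim\gamma^{\mu/(2-2\mu)}=\gamma^\nu$, as required.

Finally, $C_n^\#$ and $C_n^\beta$ are copulas: they are averages of products of univariate d.f.s, and their margins are $\mathbf EK_j/n=u_j$. Any two copulas agree at $\pi u$ and are $d$-Lipschitz. So for $\gamma<c/n$ these two estimators satisfy $\sqrt n\,|D-C|(u)\le2d\sqrt n\,\gamma\lesssim\gamma^{1/2}\le\gamma^\nu$. ∎

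**Proof of Theorem 5.** Choose $\mu<1/2$ so that $\nu>\omega$. We first check (6) for $h=\mathbb G_n$.

Let $\Lambda_n$ be the supremum in (B), taken over all pairs $u,v$. For every positive $\delta_n\to0$ we have $\Lambda_n\le o_P(1)+2\|\mathbb G_n\|\delta_n^{-\mu}$, so $\delta_n\Lambda_n=o_P(1)$. Hence $\Lambda_n=O_P(1)$. Clearly $\Delta\le\Lambda_nn^{-\mu}$.

Fix $\eta\in(0,1)$. With probability at least $1-2d\eta$, all $U_{ij}$ with $i\le n$ lie in $(\eta/n,1-\eta/n)$. Consider this event. If $|v-\pi v|\le\eta/n$, then $G_n(v)=G_n(\pi v)$, so

$$
|h(v)-h(\pi v)|\le d\sqrt n\,|v-\pi v|\le d\,|v-\pi v|^\mu.
$$

Otherwise $|h(v)-h(\pi v)|\le\Lambda_n\eta^{-\mu}|v-\pi v|^\mu$. Thus (6) holds with probability as close to one as we wish, if $M$ is large enough.

The same is true for each subsample, which has the law of a sample of size $b$. Note that $\{g\ge c/b\}\subset\{g\ge c/n\}$. Lemma 6 and (1) therefore give

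$$
|L\mathbb H_n|\le O_P(1)\,g^\nu,\qquad|\mathbb T_n|\le O_P(1)\,g^\nu.
$$

The first bound is uniform on the cube. The second is uniform on the sets in (b), and on the cube for $C_n^\#$ and $C_n^\beta$. By (5) and the portmanteau theorem, applied to the closed sets $\{f:|f|\le Kg^\nu\}$, we also have $\|\mathbb T/g^\nu\|<\infty$ almost surely.

For $\delta>0$ put $g_\delta=\max(g,\delta)$. Wherever $|f|\le Kg^\nu$,

$$
|f/g^\omega-f/g_\delta^\omega|\le K\delta^{\nu-\omega}.
$$

So replacing $g$ by $g_\delta$ in the denominators changes every process in (a)–(c), including the limit, by at most $O_P(1)\,\delta^{\nu-\omega}$. In particular, $\mathbb T/g^\omega$ has continuous paths. With $g_\delta$ in the denominators, (a)–(c) follow from Theorem 1 and (5), because $g_\delta^{-\omega}$ is bounded. Test against bounded Lipschitz functions, let $n\to\infty$, and then let $\delta\to0$. ∎
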